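# A direct proof of the Brown–Halmos theorem for the symmetrized bidisc

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharyya, Das and Sau characterized the Toeplitz operators on the Hardy space of the symmetrized bidisc by two algebraic relations. Their proof and its later refinements lift the given operator to $L^2$ and identify the lift by a commutant theorem. We give a shorter proof that uses neither step. A one-line identity shows that the operator agrees, on polynomials of degree at most $n$, with the Toeplitz operator with symbol $\bar p^{\,n}T(p^n)$. It only remains to let $n\to\infty$ and check that the limit is bounded. The characterizations of analytic and dual Toeplitz operators follow quickly.

## 1. Introduction

Let $\pi(z,w)=(z+w,zw)$. The symmetrized bidisc is $\mathbb G=\pi(\mathbb D^2)$, and its distinguished boundary is $b\Gamma=\pi(\mathbb T^2)$. The coordinate functions are $s=z+w$ and $p=zw$. On $b\Gamma$ they satisfy
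$$|p|=1,\qquad p\bar s=s.$$

Let $m$ be normalized Haar measure on $\mathbb T^2$. The Hardy space $H^2=H^2(\mathbb G)$ consists of the holomorphic functions $f$ on $\mathbb G$ with
$$\|f\|^2=\sup_{0<r<1}\frac12\int_{\mathbb T^2}|f(\pi(rz,rw))|^2\,|rz-rw|^2\,dm<\infty .$$
Let $\nu$ be the image of $\frac12|z-w|^2\,dm$ under $\pi$, and write $L^2=L^2(\nu)$ and $L^\infty=L^\infty(\nu)$. Boundary values identify $H^2$ with a closed subspace of $L^2$ (see Section 2). Let $P$ be the orthogonal projection onto it. The *Toeplitz operator* with symbol $\varphi\in L^\infty$ is given by $T_\varphi f=P(\varphi f)$ for $f\in H^2$.

The central result of Bhattacharyya, Das and Sau is the following.

> **Theorem 1** ([BDS, Theorem II]). A bounded operator $T$ on $H^2$ equals $T_\varphi$ for some $\varphi\in L^\infty$ if and only if
> $$T_s^*TT_p=TT_s\qquad\text{and}\qquad T_p^*TT_p=T.\tag{BH}$$

### Known proofs

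The model is the theorem of Brown and Halmos for the disc [BrH, Theorem 6]. Douglas [D] showed that, for any isometry $V$, the solutions of $V^*TV=T$ are the compressions of operators commuting with the minimal unitary extension of $V$.

The proof in [BDS] is a lifting argument of this kind. It passes to antisymmetric functions on $\mathbb T^2$ and constructs a weak operator limit of $M_p^{*n}TPM_p^n$, where $M_u$ denotes multiplication by $u$. It then shows that the limit commutes with $M_s$ and $M_p$, and invokes the spectral theorem and the fact that $L^\infty$ is maximal abelian. The same lifting scheme is used for the symmetrized polydisc [DS], the tetrablock [JKMP] and the pentablock [ST]. See [GS] for related results on quotient domains.

The shortest version I know is that of Gupta, Mandal, Pal and Paul [GMPP, Theorem 3.2]. It is written for a generalized tetrablock but applies equally to $\mathbb G$. Its steps are as follows.

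1. Define a bounded sesquilinear form on the dense subspace $\bigcup_n\bar p^{\,n}H^2$, check that it is well defined, and represent it by an operator $X$ on $L^2$.
2. Prove that $X$ commutes with the coordinate multipliers and their adjoints.
3. Extend the commutation to continuous multipliers. Then extend it to bounded measurable ones, using regularity of the measure and strong operator approximation.
4. Show that $\varphi=X1$ is bounded and that $X=M_\varphi$, and compress to $H^2$.

### What is new

Theorem 1 is known; the contribution is its proof. We construct no operator on $L^2$, so there are no commutation relations to verify and no commutant to identify. Steps 1–3 above are replaced by the identity
$$Tf=P(\varphi_nf)\quad\text{for polynomials $f$ of degree at most $n$},\qquad \varphi_n:=\bar p^{\,n}\,T(p^n),$$
and by the fact that a bounded sequence in a Hilbert space has a weakly convergent subsequence. Of step 4, only the check that $\varphi$ is bounded remains.

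Recovering a symbol as a weak limit of $\bar z^{\,n}T(z^n)$ is a known device on the disc; see [BS, Theorem 2.7] and [KS]. There the powers of $z$ span the Hardy space. Here the powers of $p$ span a subspace of infinite codimension, and the identity above shows that the values of $T$ on them nevertheless determine $T$.

Sections 2 and 3 prove Theorem 1 from the definitions, without using any result of the cited papers. Section 4 gives a formula for the symbol and deduces Theorems III and VI of [BDS]. Theorems I, IV and V of that paper are neither used nor reproved.

## 2. The boundary realization of $H^2$

This section is standard (compare [MSZ] and [BDS]). It identifies $H^2$ inside $L^2$, which is needed even to define $T_\varphi$. Put
$$\mathcal A=\mathbb C[s,p],\qquad \mathcal L=\bigcup_{n\ge0}\bar p^{\,n}\mathcal A .$$
The union is increasing, and its elements are bounded functions on $b\Gamma$. We need only the following fact.

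> **(D)** $\mathcal A$ is dense in $H^2$, and $\mathcal L$ is dense in $L^2$.

For integers $a>b$, let
$$e_{a,b}=\frac{z^aw^b-z^bw^a}{z-w}.$$
If $b\ge0$, this is a symmetric polynomial in $z,w$, hence an element of $\mathcal A$. Since $pe_{a,b}=e_{a+1,b+1}$, every $e_{a,b}$ belongs to $\mathcal L$.

The map $f\mapsto (z-w)(f\circ\pi)/\sqrt2$ is an isometry of $L^2$ into the antisymmetric part of $L^2(\mathbb T^2)$. It takes the $e_{a,b}$ to the Fourier orthonormal basis of that space. Hence the $e_{a,b}$ form an orthonormal basis of $L^2$, and $\mathcal L$ is dense.

If $f$ is holomorphic on $\mathbb G$, then $(z-w)(f\circ\pi)$ is holomorphic and antisymmetric on $\mathbb D^2$. Its Taylor series therefore has the form $\sum_{a>b\ge0}c_{a,b}(z^aw^b-z^bw^a)$, and Parseval's identity gives $\|f\|^2=\sum|c_{a,b}|^2$. When this sum is finite,
$$f(\pi(rz,rw))=\sum c_{a,b}\,r^{a+b-1}e_{a,b}\longrightarrow\sum c_{a,b}\,e_{a,b}\quad\text{in }L^2\text{ as }r\to1 .$$
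Every square-summable family $(c_{a,b})$ occurs, because the bound $|e_{a,b}|\le(a-b)r^{a+b-1}$ for $|z|,|w|\le r<1$ makes $\sum c_{a,b}e_{a,b}$ converge locally uniformly on $\mathbb G$. Thus boundary values identify $H^2$ with the closed span of $\{e_{a,b}:a>b\ge0\}$. Since $\mathcal A\subset H^2$, this proves (D).

## 3. Proof of Theorem 1

For $q\in\{1,s,p\}$ put $q^\#=p\bar q$, so that $1^\#=p$, $s^\#=s$ and $p^\#=1$. The relations (BH) say exactly that
$$\langle T(qf),g\rangle=\langle T(pf),q^\#g\rangle\qquad(q\in\{1,s,p\};\ f,g\in H^2).\tag{1}$$
Indeed, $q=s$ gives the first relation, $q=1$ gives the second, and $q=p$ gives a tautology.

If $T=T_\varphi$, both sides of (1) equal $\int\varphi qf\bar g\,d\nu$. Conversely, assume (1), and put $\varphi_n=\bar p^{\,n}T(p^n)$.

**The identity.** Write a monomial $f$ in $s,p$ of degree at most $n$ as $q_1\cdots q_n$ with $q_i\in\{1,s,p\}$. Applying (1) once to each factor gives, for $g\in H^2$,
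$$\langle Tf,g\rangle=\langle T(p^n),\,q_1^\#\cdots q_n^\#\,g\rangle=\langle T(p^n),\,p^n\bar fg\rangle=\langle\varphi_n,\bar fg\rangle.\tag{2}$$

**The limit.** Since $\|\varphi_n\|\le\|T\|\,\|1\|$, a subsequence of $(\varphi_n)$ converges weakly to some $\varphi\in L^2$. By (2) and linearity,
$$\langle Tf,g\rangle=\int\varphi f\bar g\,d\nu\qquad(f\in\mathcal A,\ g\in H^2).\tag{3}$$

**The bound.** Given $f,g\in\mathcal L$, choose $n$ with $p^nf,p^ng\in\mathcal A$ and apply (3) to this pair. As $|p|=1$, we get
$$\Big|\int\varphi f\bar g\,d\nu\Big|\le\|T\|\,\|f\|\,\|g\|.\tag{4}$$
When one of $f,g$ is a fixed bounded function, both sides of (4) are $L^2$-continuous in the other. So by (D), approximating first $f$ and then $g$, (4) holds for all bounded $f,g$. Take $E=\{|\varphi|>\|T\|\}$, $f=1_E$ and $g=1_E\,\varphi/|\varphi|$. Then $\int_E|\varphi|\,d\nu\le\|T\|\,\nu(E)$, which forces $\nu(E)=0$.

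Thus $\|\varphi\|_\infty\le\|T\|$. By (3), the bounded operators $T$ and $T_\varphi$ agree on the dense subspace $\mathcal A$, so $T=T_\varphi$. ∎

## 4. Consequences

Nothing in this section is needed for Theorem 1.

### 4.1. A formula for the symbol

**Corollary 2.** *For every $\varphi\in L^\infty$,*
$$\varphi=\lim_{n\to\infty}\bar p^{\,n}\,T_\varphi(p^n)\quad\text{in the norm of }L^2 .$$
*In particular the symbol is unique, and $\|T_\varphi\|=\|\varphi\|_\infty$.*

*Proof.* The function $\bar p^{\,n}P(p^n\varphi)$ is the orthogonal projection of $\varphi$ onto $\bar p^{\,n}H^2$. These subspaces increase, and their union is dense by (D). This gives the formula. So $\varphi$ is the function constructed from $T_\varphi$ in Section 3, and hence $\|\varphi\|_\infty\le\|T_\varphi\|$. The reverse inequality is clear. ∎

**Remark.** The derivation of (3) uses the boundedness of $T$ only through $\sup_n\|T(p^n)\|<\infty$. It therefore also proves that a linear map $T:\mathcal A\to H^2$ has the form $f\mapsto P(\varphi f)$ with $\varphi\in L^2$ if and only if it satisfies (1) for $f\in\mathcal A$ and $\sup_n\|T(p^n)\|<\infty$. Necessity is immediate, as before. For unbounded $\varphi$, the operator $M_\varphi$ that a lifting proof would construct is not bounded.

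### 4.2. Analytic Toeplitz operators

As in [BDS], call $\varphi\in L^\infty$ *analytic* if the Fourier coefficients $\alpha_{j,k}$ of $\varphi\circ\pi$ vanish unless $j,k\ge0$.

**Corollary 3** ([BDS, Theorem III]). *For $T=T_\varphi$, the following are equivalent:*

1. *$\varphi$ is analytic;*
2. *$T$ commutes with $T_p$;*
3. *$T$ leaves the range of $T_p$ invariant;*
4. *$T_pT$ is a Toeplitz operator;*
5. *$T$ commutes with $T_s$;*
6. *$T_sT$ is a Toeplitz operator.*

*Proof.* If $\varphi$ is analytic, then $T$ is multiplication by $\varphi$, and conditions 2–6 follow. For the converses, put $C=TT_p-T_pT$. Applying (BH) to the identity operator gives $T_p^*T_p=I$ and $T_s^*T_p=T_s$.

*3 ⇒ 2.* The range of $C$ lies in the range of $T_p$, while $T_p^*C=0$ by (BH). Hence $C=0$.

*4 ⇒ 2.* We have $T_pT=T_p^*(T_pT)T_p=TT_p$.

*6 ⇒ 5.* We have $T_sT=T_p^*(T_sT)T_p=T_s^*TT_p=TT_s$.

*5 ⇒ 2.* Here $C$ commutes with $T_s$, and $T_s^*C=TT_s-T_sT=0$. So $T_s^*T_sC=T_s^*CT_s=0$. Since $s\neq0$ almost everywhere, $T_s$ is injective, and $C=0$.

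*2 ⇒ 1.* Here $\bar p^{\,n}T(p^n)=T1$ for every $n$, so $\varphi=T1\in H^2$ by Corollary 2. Thus the Fourier coefficient $\alpha_{j-1,k}-\alpha_{j,k-1}$ of $(z-w)(\varphi\circ\pi)$ vanishes whenever $k<0$. For $k<0$ it follows that $\alpha_{j,k}=\alpha_{j+n,k-n}$ for all $n\ge0$, and square-summability gives $\alpha_{j,k}=0$. The case $j<0$ follows by symmetry. ∎

The first three converses are essentially as in [BDS]. The last two replace the Hankel operator computations there.

### 4.3. Dual Toeplitz operators and other domains

The proof in Section 3 uses little about $\mathbb G$. Let $\nu$ now be any finite measure, let $p\in L^\infty(\nu)$ be unimodular, and let $Q\subset L^\infty(\nu)$ be a set containing $1$ and $p$. Let $\mathcal A$ be the algebra generated by $Q$. Assume that:

- $q^\#=p\bar q$ belongs to $\mathcal A$ for every $q\in Q$;
- $\mathcal L=\bigcup_n\bar p^{\,n}\mathcal A$ is dense in $L^2(\nu)$.

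**Proposition 4.** *Let $H\subset L^2(\nu)$ be a closed subspace with $1\in H$ and $\mathcal AH\subset H$. A bounded operator $T$ on $H$ is the compression $T_\varphi$ of $M_\varphi$ for some $\varphi\in L^\infty(\nu)$ if and only if (1) holds for all $q\in Q$ and $f,g\in H$.*

*Proof.* Section 3 applies with $H$ in place of $H^2$, except for its last sentence, since $\mathcal A$ need not be dense in $H$. It proves necessity and, conversely, gives $\varphi\in L^\infty(\nu)$ such that $R=T-T_\varphi$ vanishes on $\mathcal A$. By (1) with $q=1$, we have $\langle Rf,g\rangle=\langle R(p^nf),p^ng\rangle$ for $f,g\in H$. Therefore
$$\|Rf\|\le\|R(p^nf)\|\le\|R\|\operatorname{dist}(p^nf,\mathcal A)=\|R\|\operatorname{dist}(f,\bar p^{\,n}\mathcal A)\longrightarrow0 .$$
So $R=0$. ∎

On the symmetrized bidisc, the *dual Toeplitz operator* $D_\varphi$ is the compression of $M_\varphi$ to $(H^2)^\perp$.

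**Corollary 5** ([BDS, Theorem VI]). *A bounded operator $T$ on $(H^2)^\perp$ is a dual Toeplitz operator if and only if*
$$D_{\bar s}^*TD_{\bar p}=TD_{\bar s}\qquad\text{and}\qquad D_{\bar p}^*TD_{\bar p}=T.$$

*Proof.* The space $(H^2)^\perp$ is invariant under $\bar s$ and $\bar p$, and it contains $\bar p=e_{0,-1}$. So $H=p\,(H^2)^\perp$ is invariant under $\bar s$ and $\bar p$ and contains $1$. Multiplication by $p$ is a unitary from $(H^2)^\perp$ onto $H$ that intertwines the two compressions of each $M_\varphi$.

Now apply Proposition 4 to $H$, with $Q=\{1,\bar s,\bar p\}$ and with $\bar p$ as the unimodular function. The density hypothesis follows from (D) by complex conjugation. ∎

In [BDS], Corollary 5 is derived from a commutant lifting theorem whose proof uses completely positive projections and Stinespring's theorem.

Finally, suppose that $\nu$ is a finite Borel measure on a compact subset of $\mathbb C^d$ and that $Q$ consists of $1$ and the coordinates. Then the first hypothesis above implies the second. Indeed, the algebra $\mathcal L$ contains each $q$ and each $\bar q=\bar p\,q^\#$, so it is dense by the Stone–Weierstrass theorem. Proposition 4 therefore also gives the Brown–Halmos theorems for:

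- the symmetrized polydisc [DS, Theorem 3.4], where $p=s_d$ and $s_j^\#=s_{d-j}$;
- the tetrablock [JKMP, Theorem 1.1], where $p=z_3$, $z_1^\#=z_2$ and $z_2^\#=z_1$;
- the generalized tetrablock [GMPP, Theorem 3.2], where $p=x_{\{1,2,3\}}$ and $x_J^\#=x_{\{1,2,3\}\setminus J}$.
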